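\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\um}{\mathfrak{u}^{-}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Fpb}{\overline{\F}_p}
\newcommand{\eb}{\overline{\epsilon}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sb}{\overline{\mathrm{Sym}}{}}
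\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Gal}{\mathrm{Gal}}
\renewcommand{\H}{\mathrm{H}}

\begin{document}

\title[The de Rham weight part of Serre's conjecture in all weights]{The de Rham weight part of Serre's conjecture in all weights: a proof for $U(2,1)$ and a counterexample for $U(2,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ortiz has conjectured that the mod $p$ de Rham and \'etale cohomology of a Shimura variety of Hodge type attach the same Serre weights to every Hecke eigensystem. He proved this for compact $U(2,1)$ Shimura varieties at split primes, for generic weights and generic non-Eisenstein eigensystems. For these varieties and $p\ge5$ we prove the conjecture in full, with no hypothesis on the weight or on the eigensystem. We also show that the two cohomologies have the same dimension in each degree, for all but ten weights up to twist. We then show that the conjecture is false in general: it fails for the quasi-split group $GU(2,2)$ at every split prime $p\ge7$.
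\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the strong form of the de Rham weight part of Serre's conjecture, formulated in \cite{Or}. We begin with its statement. Let $X$ be the integral model of a Shimura variety of Hodge type with group $G$, at a neat level which is hyperspecial at $p$. Let $\Xb$ be its special fiber, and $\T$ the spherical Hecke algebra away from $p$ and the bad primes. An algebraic representation $L$ of $G$ in characteristic $p$ defines two cohomology theories with an action of $\T$. Its restriction to $G(\F_p)$ gives a local system on $X_{\overline{\Q}_p}$, with cohomology $\H^\bullet_{\et}(L)$. It also gives a vector bundle with logarithmic connection on a toroidal compactification of $\Xb$, with de Rham complex $\dR(L)$ and cohomology $\H^\bullet_{\dR}(L)$.

For a $p$-restricted weight $\lambda\in X_1(T)$, let $L(\lambda)$ be the simple module of highest weight $\lambda$. Its restriction to $G(\F_p)$ is the Serre weight $F(\lambda)$. For a maximal ideal $\m\subseteq\T$ put
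\[
W(\m)=\{\lambda\in X_1(T):\H^\bullet_{\et}(L(\lambda))_\m\ne0\},\qquad
W_{\dR}(\m)=\{\lambda\in X_1(T):\H^\bullet_{\dR}(L(\lambda))_\m\ne0\}.
\]

\begin{conjecture}[{\cite[\S1]{Or}, strong form}]\label{conj}
For every $\m$, the sets $W_{\dR}(\m)$ and $W(\m)$ define the same set of Serre weights.
\end{conjecture}

For sufficiently small weights, the two cohomologies can be compared by Fontaine--Laffaille theory, as in the work of Lan--Suh \cite{LS}. For proper $X$, an argument of Le and Le Hung recorded in \cite[\S2]{Or} gives $W(\m)\subseteq W_{\dR}(\m)$. The main theorem of \cite{Or} treats compact unitary Shimura varieties of signature $(2,1)$ with $p$ split. Using the theta linkage maps of \cite{Or2}, it shows that de Rham cohomology is concentrated in middle degree when $\lambda$ is far enough from the walls of its alcove. This gives Conjecture \ref{conj} for such $\lambda$ and for generic non-Eisenstein $\m$.

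Our first result removes all of these hypotheses. We call $\m$ \emph{generic} if there is a good prime $q\neq p$, split in the imaginary quadratic field, whose Satake parameters satisfy $\alpha_i/\alpha_j\ne q$ for all $i\ne j$.

\begin{theorem}[Theorem \ref{main-GL3}]\label{A}
Let $X$ be a compact unitary Shimura variety of signature $(2,1)$ over an imaginary quadratic field, and let $p\ge5$ be split, so that $G_{\Q_p}=\GL_3\times\mathbb G_m$. Let $\m\subseteq\T$ be any maximal ideal.
\begin{enumerate}
\item We have $W_{\dR}(\m)=W(\m)$.
\item Let $\lambda\in X_1(T)$, and assume that $\{\lambda_1-\lambda_2,\lambda_2-\lambda_3\}$ is not one of
\[
\{0,p-2\},\quad\{1,p-2\},\quad\{2,p-2\},\quad\{0,p-1\},\quad\{1,p-1\}.
\]
Then $\dim\H^j_{\dR}(L(\lambda))_\m=\dim\H^j_{\et}(L(\lambda))_\m$ for all $j$.
\item If $\lambda$ is as in (2) and $\m$ is generic, then $\H^\bullet_{\dR}(L(\lambda))_\m$ is concentrated in degree $2$.
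\end{enumerate}
\end{theorem}

Up to twist there are $p^2$ restricted weights, and (2) excludes ten of them. In view of (1) one might hope for Conjecture \ref{conj} in general. Our second result is that it already fails for $\GL_4$.

\begin{theorem}[Theorem \ref{main-GL4}]\label{B}
Let $E$ be an imaginary quadratic field, $p\ge7$ a prime split in $E$, and $G$ the quasi-split group $GU(2,2)$. Let $\lambda=(p-1,2,0,0)$. There are a neat level, hyperspecial at $p$, and a generic maximal ideal $\m$ such that
\[
\H^\bullet_{\dR}(L(\lambda))_\m\ne0\qquad\text{and}\qquad\H^\bullet_{\et}(L(\lambda))_\m=0 .
\]
In particular, Conjecture \ref{conj} is false.
\end{theorem}

\begin{remark}
The ideal in Theorem \ref{B} is Eisenstein and the weight is not generic, so the weak form of the conjecture in \cite{Or} is not affected. We do not know whether the strong form holds for non-Eisenstein ideals in higher rank. In Theorem \ref{A} we do not treat inert primes, and we do not decide whether (2) and (3) hold for the ten excluded weights. For one of these, Ortiz observed that mod $p$ forms of weight one give classes in $\H^1_{\dR}$ \cite[\S4.1]{Or}.
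\end{remark}

\subsection{Methods}
The difference between de Rham and \'etale cohomology is measured by the $u$-torsion in prismatic cohomology, and we control it in two ways. First, torsion in degree $j+1$ forces $\H^j(\Fil^i\dR(L))\neq0$ for some $i\ge p-1$. So only the top of the Hodge filtration matters. For $\GL_3$ this reduces Theorem \ref{A}(2) to the vanishing of a few spaces of automorphic forms of low weight. Second, when the \'etale cohomology vanishes, the alternating length of the torsion is determined by the first moment $\sum_b b\,\chi(\gr^b\dR(L))$ of the Hodge filtration. This moment is zero by a theorem of Kottwitz. The first method confines the torsion to a single degree, even for the excluded weights, and this proves Theorem \ref{A}(1).

The starting point for Theorem \ref{B} is the example in \cite[\S2]{Or}, where $p$th powers of modular forms give unexpected de Rham classes on the modular curve for weights which are \emph{not} $p$-restricted. We show that the same thing happens on the boundary of the $U(2,2)$ Shimura variety for a weight which \emph{is} $p$-restricted. Most of the work goes into proving that the eigensystem appears nowhere in \'etale cohomology. On the boundary we compare two lattices in a degenerate principal series. In the interior we rule out Eisenstein congruences by Ribet's lattice method and Washington's theorem on class numbers.

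\subsection{Notation}
\begin{itemize}
\item $V(\lambda)$ is the dual Weyl module, and $G_1$ is the Frobenius kernel of $G$.
\item $V^{(1)}$ is the Frobenius twist of $V$. If $\cV$ is the bundle attached to $V$, the one attached to $V^{(1)}$ is $\Fr^*\cV$ with its canonical connection, where $\Fr$ is the absolute Frobenius.
\item $\Gamma^nV$ is the divided power, and $\Sb^nV$ is the degree $n$ part of the quotient of $\Sym V$ by the ideal generated by $V^{(1)}$. It is a simple $\GL(V)$-module for $n\le(p-1)\dim V$.
\item $P=MU$ is the Hodge parabolic, and $\um$ is the Lie algebra of the opposite unipotent radical $U^-$. The Hodge cocharacter grades every representation $L$, and $\um$ lowers the degree by one. By the Kodaira--Spencer isomorphism, the graded piece $\gr^b\dR(L)$ of the Hodge filtration is the complex of vector bundles attached to the degree $b$ part of $L\otimes\wedge^\bullet(\um)^\vee$. Its cohomology sheaves are thus attached to the $M$-modules $\H^\bullet(\um,L)_b$.
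\item $\m^\vee$ is the image of $\m$ under $[KgK]\mapsto[Kg^{-1}K]$. In both theories, Poincar\'e duality exchanges $(L,\m)$ and $(L^\vee,\m^\vee)$.
\end{itemize}

\section{The general comparison}\label{general}

In this section $X$ is proper and defined over $\Z_p$, and $L$ is a representation of $G_{\F_p}$. We shift the grading so that the lowest degree occurring in $L$ is $0$. Let $R=\F_p[[u]]$, with Frobenius $\varphi(u)=u^p$. We collect what we need from the theory of prismatic $F$-gauges of Drinfeld and Bhatt--Lurie.

\begin{theorem}\label{gauge}
There are perfect complexes of $R$-modules $\fM$ and $N^i$ for $i\in\Z$, and maps $s:N^i\to N^{i+1}$, $t:N^{i+1}\to N^i$ with $st=ts=u$, with the following properties. Everything is compatible with an action of $\T$ on cohomology.
\begin{enumerate}
\item For $i\le0$ the maps $t$ identify $N^i$ with $\varphi^*\fM$. For $i\gg0$ the maps $s$ identify $N^i$ with $\fM$.
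\item The cone of $s:N^{i-1}\to N^i$ is $R\Gamma(\Xb,\Fil^i\dR(L))$.
\item $\H^j(\fM)\otimes_RC\cong\H^j_{\et}(L)\otimes_{\F_p}C$, where $C$ is an algebraic closure of $\F_p((u))$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite{IKY} there is a $G$-torsor on the syntomification $X^{\mathrm{Syn}}$ with the usual \'etale and filtered de Rham realizations. So $L$ defines a vector bundle on $X^{\mathrm{Syn}}\otimes\F_p$. Its pushforward to $\Z_p^{\mathrm{Syn}}$ is perfect and compatible with both realizations; see \cite[\S5.3.13]{Bh}, \cite[Thm 6.1]{GR}, \cite{GL} and \cite{Pe}. Pull it back to the Rees stack of the Breuil--Kisin prism \cite[Rem 5.5.19]{Bh}. We get a graded perfect complex $\bigoplus N^i$ over $R[s,t]/(st-u)$.

Its restriction to $s\neq0$ is the Breuil--Kisin cohomology $\fM$, whose \'etale realization gives (3). Its restriction to $t\ne0$ is $\varphi^*\fM$, and its restriction to $s=0$ is Hodge-filtered de Rham cohomology. This gives (2), and (1) for $|i|\gg0$. Finally, by (2) the cone of $t:N^{i+1}\to N^i$ is a successive extension of the $R\Gamma(\gr^b\dR(L))$ with $b\le i$. Hence it vanishes for $i<0$.
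\end{proof}

The modules $\H^j(N^i)$ are finite over $R$, so they are the direct sums of their localizations at the maximal ideals of $\T$. Let $g_j$ be the minimal number of generators of the torsion submodule of $\H^j(\fM)_\m$. Taking $i=0$ in (2) gives
\begin{equation}\label{uct}
\dim\H^j_{\dR}(L)_\m=\dim\H^j_{\et}(L)_\m+g_j+g_{j+1}.
\end{equation}

Bounding $u$-torsion by the height of Frobenius is a known technique, see \cite{Mi,LL,FKW}. In the next lemma the height is read off from the Hodge filtration one degree lower.

\begin{lemma}\label{height}
If $\H^j(\Fil^i\dR(L))_\m=0$ for all $i\ge p-1$, then $g_{j+1}=0$.
\end{lemma}
\begin{proof}
By Theorem \ref{gauge}(2) the map $\H^{j+1}(N^{p-2})_\m\to\H^{j+1}(\fM)_\m$ is injective. Hence the kernel of
\[
\varphi^*\H^{j+1}(\fM)_\m=\H^{j+1}(N^0)_\m\to\H^{j+1}(\fM)_\m
\]
is the kernel of $s^{p-2}$, which is killed by $u^{p-2}$. Let $u^e$ generate the annihilator of the torsion in the target. The torsion in the source has annihilator $(u^{pe})$. Therefore $pe\le e+p-2$, so $e=0$.
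\end{proof}

We write $\chi_\m$ for the Euler characteristic of hypercohomology on $\Xb$ localized at $\m$.

\begin{lemma}\label{moment}
If $\H^\bullet_{\et}(L)_\m=0$, then $\chi_\m(\dR(L))=0$ and
\[
(1-p)\sum_j(-1)^j\,\mathrm{length}\,\H^j(\fM)_\m=\sum_b b\,\chi_\m(\gr^b\dR(L)).
\]
\end{lemma}
\begin{proof}
The first claim follows from \eqref{uct}. All the $\H^j(N^i)_\m$ have finite length. Let $n_i$ be the alternating sum of these lengths. By Theorem \ref{gauge} we have $n_i-n_{i-1}=\chi_\m(\Fil^i\dR(L))$, and $n_0=pn_i$ for $i\gg0$. Now sum over $i\ge1$.
\end{proof}

\section{Mod $p$ Lie algebra cohomology for $\GL_3$}\label{lie}

Let $p\ge5$ and $G=\GL(V)$, with $V=\langle e_1,e_2,e_3\rangle$. Let $P$ be the stabilizer of $V_1=\langle e_1,e_2\rangle$, and put $\omega=(V/V_1)^\vee\subseteq V^\vee$. Then $(\um)^\vee=V_1\otimes\omega$. We write $W(m,k)$ for any twist of $\Sym^mV_1\otimes\omega^k$ by a character of $G$. The \emph{type} of a dominant weight $\lambda$ is
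\[
(x,y)=(\lambda_1-\lambda_2+1,\ \lambda_2-\lambda_3+1).
\]
So $\lambda$ is $p$-restricted if $1\le x,y\le p$, and duality exchanges $x$ and $y$. The upper alcove is given by $x,y<p<x+y$. We fix a restricted $\lambda$, put $L=L(\lambda)$ and $n=x+y-p$, and normalize degrees so that $L$ starts in degree $0$.

\begin{lemma}\label{character}
We have $\H^0(\um,L)=W(y-1,2-x-y)$ in degree $0$, and $\H^2(\um,L)=W(x-1,y+2)$ in degree $x+y$. Moreover:
\begin{enumerate}
\item If $\lambda$ is not in the upper alcove, then $\H^1(\um,L)$ lies in degree $x$ and has the same character as $W(x+y-1,2-y)$.
\item If $\lambda$ is in the upper alcove, then $\H^1(\um,L)$ is the sum of three simple $M$-modules, of degrees $n$, $x$ and $p$. The one of degree $x$ is the socle of $W(x+y-1,2-y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $L$ is a simple $\mathfrak g$-module, its $\um$-invariants and coinvariants are its lowest and highest graded pieces. These are simple $M$-modules \cite[II.2.11]{Ja}, which gives $\H^0$ and $\H^2$. The character of $\H^1$ is then determined by the Euler characteristic. By Weyl's formula, the Euler characteristic of $\H^\bullet(\um,V(\lambda))$ is
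\begin{equation}\label{weyl}
[W(y-1,2-x-y)]-[W(x+y-1,2-y)]+[W(x-1,y+2)],
\end{equation}
with terms in degrees $0$, $x$ and $x+y$. In case (1) we have $L=V(\lambda)$. In case (2) we have $[L]=[V(\lambda)]-[V(\lambda^0)]$, where $\lambda^0=\lambda-(n,0,-n)$ has type $(p-y,p-x)$. The three terms of \eqref{weyl} for $\lambda^0$ are simple and lie in degrees $n,x,p$. The middle one is the quotient of $W(x+y-1,2-y)$ by its socle.
\end{proof}

The piece of degree $p$ in (2) gives a bundle with many sections. It is the source of the theta linkage map used in \cite{Or}. We remove it by enlarging $L$.

\begin{prop}\label{enlarge}
There is an exact sequence of $G_1P$-modules $0\to L\to B\to A\to0$ with the following properties.
\begin{enumerate}
\item $A=0$ unless $y<p<x+y$. In that case $A=L(\lambda')\otimes\omega^{(1)}$, with $\lambda'$ of type $(n,p-y)$, and $B$ is the preimage of $A$ in an extension of $G$-modules
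\begin{equation}\label{delta}
0\to L\to\Delta\to L(\lambda')\otimes V^{\vee(1)}\to0 .
\end{equation}
\item $\H^0(\um,B)$ lies in degree $0$.
\item The part of $\H^1(\um,B)$ of degree $\ge p-1$ vanishes if $x\le p-2$. Otherwise it lies in degree $x$ and embeds in $W(x+y-1,2-y)$. For $(x,y)=(p-1,2)$ it is a twist of $V_1^{(1)}$.
\end{enumerate}
\end{prop}
\begin{proof}
First assume that $y<p<x+y$. For $(x,y)=(2,p-1)$, let \eqref{delta} be a twist of
\[
0\to\Sb^pV^\vee\to\Gamma^pV^\vee\to V^{\vee(1)}\to0 .
\]
In general, apply to this sequence the translation functor towards $\lambda$. The weights of types $(x,y)$ and $(n,2p-y)$ lie in the upper closures of the alcoves of $(2,p-1)$ and $(1,p+1)$. By \cite[II.7.11, II.7.15]{Ja} and Steinberg's theorem we get \eqref{delta}, where $\Delta$ is a Weyl module of type $(n,2p-y)$. The degrees of $A$ range from $p$ to $p+x-2$, and those of $L$ from $0$ to $x+y-2<p+x-2$.

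The $G_1$-modules $L$ and $A$ are simple and not isomorphic. We claim that $B$ is not split over $G_1$. Otherwise the $L(\lambda')$-isotypic part of the $G_1$-socle of $\Delta$ would be a $G$-stable complement to $L$, whereas Weyl modules are indecomposable. So every non-zero $\mathfrak g$-submodule of $B$ contains $L$.

An $\um$-invariant vector of positive degree would generate a submodule with no degree $0$ part. This proves (2), and shows that $\H^0(\um,A)\to\H^1(\um,L)$ is injective. Similarly, the top graded piece of $B$ generates $B$, so $B_{\um}=A_{\um}$. Hence $\H^1(\um,A)\to\H^2(\um,L)$ is surjective. Both sides have dimension $x$ by Lemma \ref{character}, so this map is bijective. We conclude that
\[
\H^1(\um,B)=\H^1(\um,L)/\H^0(\um,A),
\]
where $\H^0(\um,A)=W(p-y-1,p+2-x)$ lies in degree $p$. If $x<p$, this removes the piece of degree $p$ in Lemma \ref{character}(2), and $n\le p-2$. If $x=p$, it removes the one Jordan--H\"older factor of $W(p+y-1,2-y)$ other than the socle. In both cases (3) follows.

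In the remaining cases we take $B=L$. Lemma \ref{character}(1) gives everything if $x\le p-2$ or if $W(x+y-1,2-y)$ is simple. This leaves $(x,y)=(p-1,p)$. Restriction to the big cell embeds $L=V(\lambda)$ in $J=\mathcal O(U^-)\otimes L_0$. By the Poincar\'e lemma, $\H^\bullet(\um,J)_b=0$ for $0<b<p$, so $\H^1(\um,L)_b=\H^0(\um,J/L)_b$ for such $b$. It follows that $J/L$ starts in degree $p-1$, and that $\H^1(\um,L)=J_{p-1}/L_{p-1}$. Both $J_{p-1}$ and $L_{p-1}$ have good filtrations as $M$-modules, hence so does the quotient \cite[II.4.17, II.4.21, II.4.24]{Ja}. By its character it is the dual Weyl module $W(x+y-1,2-y)$.
\end{proof}

\section{Cohomological consequences for $U(2,1)$}

Now let $X$ be as in Theorem \ref{A}. An indefinite Hermitian form of rank $3$ over an imaginary quadratic field is isotropic. So compactness means that $G$ is the unitary similitude group of a division algebra of degree $3$, as in \cite{Kot}. The factor $\mathbb G_m$ of $G_{\Z_p}$ only contributes twists.

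We identify the other factor with $\GL(V)$ so that $V$ corresponds to the universal $p$-divisible group of height $3$ and dimension $1$. The Hodge and conjugate filtrations are then
\begin{equation}\label{zip}
0\to\cE\to\cV\to\omega^{-1}\to0,\qquad 0\to\Fr^*\omega^{-1}\to\cV\to\Fr^*\cE\to0 .
\end{equation}
We have $\Omega^1_{\Xb}=\cE\otimes\omega$. Characters of $G$ give torsion line bundles, and $\omega$ is ample. We also write $W(m,k)$ for the bundle attached to that module.

\subsection{Vanishing of coherent cohomology}
Results like the first part of the next lemma are due to Goldring--Koskivirta \cite{GK1,GK2}. We include a short proof of the form that we need.

\begin{lemma}\label{vanishing}
The following hold after any twist by a character of $G$.
\begin{enumerate}
\item Let $k<0$. Then $\H^0(\Xb,W(m,k))$ vanishes if $m\le p$, and is isomorphic to $\H^0(\Xb,W(m-p-1,k+1))$ otherwise.
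\item $\H^0(\Xb,\cE)=\H^0(\Xb,\Fr^*\cE)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work over $\Fpb$ and omit the torsion twists. Let $0\to\mathcal K\to\cE\to\cL\to0$ be the tautological sequence on the flag space $\mathbb P(\cE)$. Sections of $W(m,k)$ are sections of $\cL^m\otimes\omega^k$. From \eqref{zip} we get a map $\beta:\cE\to\Fr^*\cE$. It has rank at least $1$ everywhere, and is invertible on the dense ordinary locus. The composite $\mathcal K\to\cE\to\Fr^*\cE\to\cL^p$ is a section $h$ of $\cL^{p+1}\otimes\omega^{-1}$. On each fiber it is the non-zero binary form $z\mapsto\beta z\wedge z^{(p)}$, which is separable over ordinary points. So the zero scheme $Z$ of $h$ is reduced, and finite flat over $\Xb$.

Let $Z'$ be an irreducible component of $Z$. On $Z'$ the map $\beta$ induces a non-zero map $\cL\to\cL^p$, with divisor $C$. On $C$ the surjection $\cV\to\cL^p$ kills $\cE$, so $\mathcal N=\cL^p\otimes\omega$ is trivial on $C$. On a curve not contained in $C$ the degree of $\cL$ is non-negative. Hence $\mathcal N$ is nef on $Z'$, with $\mathcal N\cdot\cL=0$ and $\mathcal N\cdot\omega>0$. Therefore $\cL^m\otimes\omega^k$ has no sections on $Z'$ when $k<0$. So its sections on $\mathbb P(\cE)$ are divisible by $h$, which is (1).

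By Kodaira--Akizuki--Nakano vanishing \cite[Cor 2.8]{DI} we have $\H^0(\cE)=\H^0(\Omega^1\otimes\omega^{-1})=0$ and $\H^1(\omega^{-p})=0$. The first sequence in \eqref{zip} then gives $\H^0(\cV)=0$, and the second gives $\H^0(\Fr^*\cE)=0$.
\end{proof}

Let $L=L(\lambda)$ be restricted of type $(x,y)$. By Lemma \ref{character} we have $\H^0(\Fil^i\dR(L))=0$ for $i\ge1$. So Lemma \ref{height} gives $g_0=g_1=0$ for every $\lambda$. It gives $g_2=0$ under the condition
\begin{equation}\label{star}
\H^1(\Fil^i\dR(L))_\m=0\quad\text{for all }i\ge p-1 .
\end{equation}

\begin{prop}\label{top}
Condition \eqref{star} holds for all $\m$ if $(x,y)$ is not in
\[
\Sigma=\{(2,p-1),\ (3,p-1),\ (p-1,1),\ (p-1,3),\ (p,1),\ (p,2)\}.
\]
\end{prop}
\begin{proof}
Let $i\ge p-1$. Proposition \ref{enlarge} gives an exact sequence
\begin{equation}\label{les}
\H^0(\Fil^i\dR(A))\to\H^1(\Fil^i\dR(L))\to\H^1(\Fil^i\dR(B)).
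\end{equation}
By parts (2) and (3) of that proposition, the last term vanishes if $x\le p-2$, and otherwise it embeds in $\H^0(\Xb,W(x+y-1,2-y))$. For $y\ge4$ this space is zero by at most two applications of Lemma \ref{vanishing}(1), since $x+y-1<2p+2$. For $(x,y)=(p,3)$ it is $\H^0(\Xb,\cE)=0$. For $(x,y)=(p-1,2)$ the last term embeds in $\H^0(\Xb,\Fr^*\cE)=0$.

The first term is contained in $\H^0_{\dR}(A)$, and we may assume that $y<p<x+y$. The bundle of $L(\lambda')$ has a conjugate filtration, whose graded pieces are the Frobenius pullbacks of its Hodge graded pieces. By \cite[Thm 3.2]{Ka}, the $p$-curvature acts on them by the Frobenius pullback of the Kodaira--Spencer map, up to sign. By Lemma \ref{character} this map is injective except on the lowest piece. Horizontal sections are killed by the $p$-curvature, so they lie in the lowest step of the conjugate filtration. By Cartier descent,
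\begin{equation}\label{flat}
\H^0_{\dR}(A)=\H^0(\Xb,W(p-y-1,2-x)\otimes\omega)=\H^0(\Xb,W(p-y-1,3-x)).
\end{equation}
By Lemma \ref{vanishing} this vanishes if $x\ge4$ or $(x,y)=(3,p-2)$. The remaining types are in $\Sigma$.
\end{proof}

\subsection{The first moment of the Hodge filtration}

\begin{lemma}\label{stable}
For every restricted $\lambda$ and every $\m$ we have
\[
3\sum_b b\,\chi_\m(\gr^b\dR(L))=(2x+y)\,\chi_\m(\dR(L)).
\]
\end{lemma}
\begin{proof}
We claim that the three terms of \eqref{weyl} contribute equally to $\chi_\m(\dR(V(\lambda)))$. The bundles lift to $\Z_p$, so this can be checked in characteristic $0$. By Matsushima's formula, the multiplicity of a representation $\pi_f$ in such a contribution is
\[
\sum_{\pi_\infty}m(\pi_f\otimes\pi_\infty)\operatorname{tr}\pi_\infty(f),
\]
where $f$ is a pseudo-coefficient of the corresponding member of the discrete series packet \cite{La}. Kottwitz proves that for unitary groups of division algebras this number does not depend on the member of the packet \cite[\S4]{Kot}. This gives the claim.

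The three degrees for $V(\lambda)$ are $0,x,x+y$. If $\lambda$ is in the upper alcove, those for $V(\lambda^0)$ are $n,x,p$. Both triples have sum $2x+y$, and the lemma follows by additivity.
\end{proof}

\subsection{The conjecture for $U(2,1)$}

\begin{theorem}\label{main-GL3}
Let $L=L(\lambda)$ be restricted of type $(x,y)$, and let $\m$ be any maximal ideal.
\begin{enumerate}
\item $\H^\bullet_{\dR}(L)_\m=0$ if and only if $\H^\bullet_{\et}(L)_\m=0$.
\item If neither $(x,y)$ nor $(y,x)$ is in $\Sigma$, then $\dim\H^j_{\dR}(L)_\m=\dim\H^j_{\et}(L)_\m$ for all $j$.
\item If moreover $\m$ is generic, then $\H^j_{\dR}(L)_\m=0$ for $j\ne2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We start with (2). Proposition \ref{top} gives $g_0=g_1=g_2=0$, so by \eqref{uct} the dimensions agree for $j\le1$. The same statement for $(L^\vee,\m^\vee)$ gives the case $j\ge3$ by Poincar\'e duality. The Euler characteristics agree by \eqref{uct}, which gives the case $j=2$. Part (3) follows, since \'etale cohomology at a generic ideal is concentrated in middle degree (\cite{CS1}, \cite[Thm 1.4]{Kos}).

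One direction of (1) is clear from \eqref{uct}. For the other, assume that $\H^\bullet_{\et}(L)_\m=0$. We claim that \eqref{star} holds for at least one of $(L,\m)$ and $(L^\vee,\m^\vee)$. By Proposition \ref{top} and duality we only need to consider $(x,y)=(3,p-1)$. Then $L(\lambda')=V\otimes\psi$ for a character $\psi$. The last term of \eqref{les} vanishes because $3\le p-2$. By the proof of \eqref{flat}, the inclusion $\Fr^*\omega^{-1}\subseteq\cV$ gives a Hecke equivariant isomorphism $\H^0_{\dR}(\psi)\cong\H^0_{\dR}(A)$. By (2) for $\psi$, it is therefore enough to show that $\H^0_{\et}(\psi)_\m=0$.

As a representation of $G(\F_p)$, the quotient in \eqref{delta} contains $\psi$. Also, $\Delta$ is a summand of $\mathrm{Hom}(\Sym^pV,V)\otimes\psi$ by construction. Let $\gamma\in\SL_3(\F_p)$ be the transvection $e_2\mapsto e_2+e_1$. Then $(\gamma-1)^{p-1}$ kills $V$ and sends $e_1e_2^{p-1}$ to $-e_1^p$. So an $\SL_3(\F_p)$-equivariant map $\Sym^pV\to V$ factors through the simple module $\Sb^pV$, and is zero. By strong approximation, $\H^0_{\et}(\Delta)=0$. Hence $\H^0_{\et}(\psi)_\m$ embeds in $\H^1_{\et}(L)_\m=0$. This proves the claim.

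Statement (1) is invariant under duality, so we may assume that \eqref{star} holds for $(L^\vee,\m^\vee)$. Then $\H^j_{\dR}(L^\vee)_{\m^\vee}=0$ for $j\le1$, and so $\H^j_{\dR}(L)_\m=0$ for $j\ge3$. All the $\H^j(\fM)_\m$ are torsion. They vanish for $j\ge3$ by \eqref{uct}, and for $j\le1$ because $g_0=g_1=0$. By Lemmas \ref{moment} and \ref{stable} the remaining module $\H^2(\fM)_\m$ has length $0$. Thus $\H^\bullet_{\dR}(L)_\m=0$.
\end{proof}

\section{The case of $U(2,2)$}

Let $E$ be an imaginary quadratic field in which $p=v\bar v\ge7$ splits. Give $\Lambda=\Z^4\otimes\mathcal O_E$ the skew-Hermitian form induced by the standard symplectic form on $\Z^4$. Let $G$ be its similitude group and $G'$ its unitary group. We identify $G'_{\Z_p}$ with $\GL(\Lambda_v)$, and put $V=\Lambda_v/p$. Our coefficient system is
\[
L=\Sb^{p+1}V=L(p-1,2,0,0).
\]
Dualizing the presentation of $\Sb^{p+1}V^\vee$ gives an exact sequence
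\begin{equation}\label{key}
0\to L\to\Gamma^{p+1}V\to V\otimes V^{(1)}\to0 .
\end{equation}

Let $S$ be a finite set of primes containing $p$ and the primes ramified in $E$. We take $X$ of principal level $N\ge3$, where $N$ is supported on $S-\{p\}$, and we use coefficients in $\Fpb$. Let $\T_0\subseteq\T$ be generated by the spherical Hecke algebras of $G'(\Q_q)=\GL_4(E_w)$, for split primes $q=w\bar w$ not in $S$. Equivariantly for $\T_0$, the manifold $X(\mathbb C)$ is a disjoint union of copies of the locally symmetric space of $G'$.

We normalize Galois representations as in \cite[\S2]{ACC}. So the cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$, and the coefficient system $V(\lambda)$ gives Hodge--Tate weights $\lambda+(3,2,1,0)$ at $v$. Write $r^*=r^{c,\vee}\otimes\epsilon^{-3}$. A mod $p$ character of $G_E$ has \emph{weight} $a\in\Z/(p-1)$ if its restriction to the inertia group $I_v$ is $\eb^{-a}$.

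\subsection{The eigensystem}
Let $Q=M_QN_Q\subseteq G'$ be the stabilizer of an isotropic line. Then $M_Q=\mathrm{Res}_{E/\Q}\mathbb G_m\times U(1,1)$. At a split prime $q$ the group $Q$ is upper triangular with blocks $(1,2,1)$, and unnormalized induction multiplies the Frobenius eigenvalues of the blocks by $q^3,q,1$. Also, $GU(1,1)=(\GL_2\times\mathrm{Res}_{E/\Q}\mathbb G_m)/\mathbb G_m$.

Consider an eigensystem in the cohomology of $M_Q$ with coefficients in the Serre weight
\begin{equation}\label{levi-weight}
\kappa_1\otimes(\Sym^j\otimes\det{}^b)\otimes\kappa_4,\qquad 0\le j\le p-1,
\end{equation}
of $\GL_1\times\GL_2\times\GL_1$. By class field theory and Eichler--Shimura theory, its induction to $G'$ has Galois representation
\begin{equation}\label{levi-galois}
\chi\oplus(\overline\rho_g|_{G_E}\otimes\xi)\oplus\chi^* .
\end{equation}
Here $g$ is a mod $p$ eigenform of weight $j+2$ and level prime to $p$. The characters $\chi,\xi,\chi^*$ have weights $\kappa_1+3$, $b+1$, $\kappa_4$, and $\xi\xi^c\det\overline\rho_g=\eb^{-3}$.

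We now make our choices. Let $\delta$ be a quadratic Dirichlet character, unramified at $p$ and non-trivial on $G_E$. Together with $E$ it defines an odd projective representation of $G_\Q$ with image $(\Z/2)^2$. By Tate's theorem this lifts to a representation unramified at $p$, which comes from a cuspidal theta series of weight one \cite[\S\S6--7]{Se}. Let $f$ be its reduction. Then $g=f^p$ is a cuspidal eigenform of weight $p$, and $\overline\rho_g|_{G_E}=\theta\oplus\theta^c$, with $\theta$ unramified at $p$ and $\theta^c=\theta\delta$.

Extend the central character of $g$ to a Hecke character of $E$, unramified at $p$, so as to obtain a form on $GU(1,1)$ with $(j,b)=(p-2,1)$. The middle term of \eqref{levi-galois} becomes $\eta\oplus\eta\delta$, where $\eta=\theta\xi$ has weight $2$ and $\eta^*=\eta$. Fix also a Hecke character of $E$, unramified at $p$, with $(\kappa_1,\kappa_4)=(1,0)$. By twisting it we can obtain any $\chi$ such that $\chi$ and $\chi^*$ have weights $4$ and $0$.

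Let $E_0$ be the abelian field generated by $E$, $\mu_p$ and the field of $\delta$. Fix a prime $\ell\nmid p[E_0:\Q]$, and let $E_n$ be the $n$th layer of the cyclotomic $\Z_\ell$-extension of $E_0$. Fix $S$ containing $\ell$ and all the primes at which the data above ramify. We call a character $\Gal(E_n/\Q)\to\Fpb^\times$ \emph{primitive} if it is non-trivial on $\Gal(E_n/E_{n-1})$.

\begin{lemma}\label{selmer}
If $n$ is large enough, then $\H^1(G_{E,S},\psi)\to\H^1(E_v,\psi)$ is injective for every primitive $\psi$.
\end{lemma}
\begin{proof}
By Washington's theorem \cite{Wa} the $p$-part of the class number of $E_n$ is bounded. The transition maps on $p$-parts of class groups are injective. So for large $n$ the group $\Gal(E_n/E_{n-1})$ acts trivially on $\mathrm{Cl}(E_n)\otimes\Z_p$. For large $n$ it also lies in the decomposition group of every $q\in S$. Hence $\H^i(\Q_q,\psi)=0$ for $q\in S$, unless $q=p$ and $i=1$.

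A class in $\H^1(G_{\Q,S},\psi)$ which is trivial at $p$ is therefore unramified everywhere. As $p\nmid[E_n:\Q]$, it is determined by an equivariant map $\mathrm{Cl}(E_n)\to\psi$, so it is zero. The same holds for the primitive character $\psi^{-1}\eb$. By Poitou--Tate duality we get $\H^2(G_{\Q,S},\psi)=0$. The Euler characteristic formula then gives $\H^1(G_{\Q,S},\psi)=0$ if $\psi$ is even.

Finally, $\psi|_{G_E}$ has an even and an odd extension $\psi^\pm$ to $G_\Q$, both primitive. By Shapiro's lemma $\H^1(G_{E,S},\psi)=\H^1(G_{\Q,S},\psi^-)$, which injects into $\H^1(\Q_p,\psi^-)=\H^1(E_v,\psi)$.
\end{proof}

Fix such an $n$, and a character $\phi$ of $\Gal(E_n/\Q)$ of order $\ell^n$. Put
\[
\chi=\eta\,\eb^{-2}\phi,\qquad\chi^*=\eta\,\eb^{2}\phi^{-1},\qquad\overline r=\chi\oplus\eta\oplus\eta\delta\oplus\chi^* .
\]
The four characters are distinct, and their weights are $4,2,2,0$. Let $\m_0\subseteq\T_0$ be the maximal ideal attached to $\overline r$. It is generic: take $q\notin S$ split in $E(\mu_p)$, with $\delta(q)=-1$ and $\phi(q)\ne1$. We take $N$ divisible enough for the induced form with data $(\chi,g,\xi)$ to have level $N$.

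\subsection{A class in de Rham cohomology}

\begin{prop}\label{dR-class}
We have $\H^1_{\dR}(L)_{\m_0}\ne0$ or $\H^6_{\dR}(L)_{\m_0}\ne0$.
\end{prop}
\begin{proof}
Take a smooth projective toroidal compactification of $\Xb$ whose boundary $D$ has simple normal crossings \cite{Lan1,Lan2}. The canonical extension of $\cV=\H_1^{\dR}(\mathcal A)_v$ has $\cV/\Fil^1=\Lie(\mathcal A)_v$, where $\mathcal A$ is the universal semi-abelian scheme. Write $\dR(-)|_D$ for the quotient of the logarithmic de Rham complex by the subcomplex $\dR(-)(-D)$.

The one-dimensional boundary strata of the minimal compactification are modular curves $Y$. The closure of the preimage of $Y$ is a component $D_Y$ of $D$. It surjects onto the complete curve $\overline Y$, and meets the other components only over the cusps. Over $D_Y$ the scheme $\mathcal A$ is an extension of the semi-abelian scheme of $\overline Y$ by a split torus $T_Y$ \cite[I.2.7, I.2.9]{FC}. Let $\cL$ be the line bundle of weight one forms on $\overline Y$. Then on $D_Y$ we have $\cL\subseteq\Fil^1\cV$, and an exact sequence
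\begin{equation}\label{lie-seq}
0\to\Lie(T_Y)_v\to\cV/\Fil^1\to\cL^{-1}\to0 .
\end{equation}
In the charts of Mumford's construction, the Lie algebra of the toric part is a horizontal subbundle of $\cV$. So a basis of $X_*(T_Y)_v$ gives a horizontal section $e$ of $\cV|_{D_Y}$, whose image $\overline e$ in $\cV/\Fil^1$ trivializes $\Lie(T_Y)_v$.

Given a cusp form $f_Y$ of weight one on each $Y$, consider the sections $e\otimes\Fr^*f_Y$ of $\cV\otimes\Fr^*\cV$ over the $D_Y$. They are horizontal and vanish over the cusps, so they extend by zero to $D$. We obtain a Hecke-stable subspace
\[
\mathcal C\subseteq\H^0(D,\dR(V\otimes V^{(1)})|_D).
\]
It consists of sections of $\Lie(T_Y)_v\otimes\cL^p$ over the one-dimensional strata. In the limit over the level, such sections form the unnormalized induction of the corresponding space of forms on the Levi of $Q$. By the Kodaira--Spencer isomorphism on $Y$, these forms have the weight \eqref{levi-weight} with $(\kappa_1,j,b,\kappa_4)=(1,p-2,1,0)$. The form with data $(\chi,f^p,\xi)$ is the $p$th power of a cusp form of weight one on each component, so it lies in $\mathcal C$. Hence $\mathcal C_{\m_0}\neq0$.

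We claim that the connecting map $\mathcal C\to\H^1(D,\dR(L)|_D)$ of \eqref{key} is injective. Suppose that $e\otimes\Fr^*f_Y$ lifts to a horizontal section $z$ of $\Gamma^{p+1}\cV$ over $D_Y$. By \eqref{lie-seq} and the ampleness of $\cL$ on $\overline Y$, the image of $z$ in $\Gamma^{p+1}(\cV/\Fil^1)$ is $a\,\overline e^{[p+1]}$ for a constant $a$. This maps to $a\,\overline e\otimes\Fr^*\overline e$. Since $f_Y$ lies in $\Fil^1$, we get $a=0$.

If $z\neq0$, its leading term for the Hodge filtration thus has positive degree. It is killed by the Kodaira--Spencer map, because $z$ is horizontal. So it is enough to show that $\H^0(\um,\Gamma^{p+1}V)$ lies in degree $0$. Dually, consider polynomials of degree $p+1$ in $x_1,x_2,y_1,y_2$, with the operators $x_i\partial/\partial y_j$. A monomial divisible by $x_i$ is in the image of $x_i\partial/\partial y_j$ unless its degree in $y_j$ is $-1$ mod $p$. This cannot happen for both $j$, as $p<2p-2$. The claim follows.

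Therefore $\H^1(D,\dR(L)|_D)_{\m_0}\ne0$. So $\H^1_{\dR}(L)_{\m_0}\neq0$ or $\H^2(\dR(L)(-D))_{\m_0}\ne0$. The Cartier operator makes $\Fr_*\dR(L)(-D)$ and $\Fr_*\dR(L^\vee)$ Serre dual complexes, up to a shift. So in the second case $\H^6_{\dR}(L^\vee)_{\m_0^\vee}\ne0$. Complex conjugation on $\Lambda$ defines an automorphism of $X$, which conjugates the action of $\mathcal O_E$ on $\mathcal A$. It exchanges $\cV$ with $\cV^\vee$, up to the similitude character, and it exchanges $\m_0$ with $\m_0^\vee$. De Rham cohomology does not depend on the toroidal compactification, so $\H^6_{\dR}(L)_{\m_0}\ne0$.
\end{proof}

\subsection{Vanishing on the Borel--Serre boundary}
Let $I$ be the space of functions on $V^\vee(\F_p)-\{0\}$ which are homogeneous of degree $2$. The filtration by polynomial degree has graded pieces, starting from the subobject,
\[
\sigma_1=\Sym^2V,\quad\sigma_2=\Sb^{p+1}V=L,\quad\sigma_3=\Sb^{2p}V,\quad\sigma_4=\Sb^{3p-1}V\cong\Sym^{p-3}V^\vee .
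\]
Let $I'$ be the space of functions on $V(\F_p)-\{0\}$ which are homogeneous of degree $-2$. As representations of $\GL_4(\F_p)$ we have $\Sb^aV^\vee\cong\Sb^{4p-4-a}V$. So $I'$ has the same graded pieces in the opposite order.

\begin{prop}\label{boundary}
For $1\le i\le4$, the cohomology of the Borel--Serre boundary with coefficients in $\sigma_i$ vanishes after localizing at $\m_0$.
\end{prop}
\begin{proof}
It is enough to treat each stratum. The stratum of a parabolic $M'N'$ is fibered in nilmanifolds over the locally symmetric space of $M'$. Its eigensystems with coefficients in $\sigma$ are induced from those of $M'$ with coefficients in the Jordan--H\"older factors of $\H^\bullet(N'(\Z_p),\sigma)$ \cite[\S\S3--4]{NT}.

Eigensystems for $\GL_2$ over $E$ have Galois representations \cite[Cor V.4.3, Rem V.4.6]{Sc}. So the Siegel and Borel strata only give representations of the form $\overline s\oplus\overline s^*$. This excludes $\overline r$, in which $\eta=\eta^*$ occurs once.

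Let $\mathcal B^\bullet(\sigma)$ be the localized cohomology of the stratum of $Q$. If it is non-zero, then \eqref{levi-galois} equals $\overline r$ for some factor \eqref{levi-weight} of $\H^\bullet(N_Q(\Z_p),\sigma)$. The middle term must be $\eta\oplus\eta\delta$, which is scalar on $I_v$. By Fontaine--Laffaille theory this is impossible in weight $j+2\le p-1$. So this factor satisfies
\begin{equation}\label{necessary}
j\ge p-2\ge5\qquad\text{and}\qquad\{\kappa_1+3,\kappa_4\}=\{4,0\}\ \text{ in }\Z/(p-1).
\end{equation}

Let $\mathfrak n=\Lie(N_Q)$. By d\'evissage and the Hochschild--Serre spectral sequence, the factors of $\H^\bullet(N_Q(\Z_p),\sigma)$ occur in $\sigma\otimes\wedge^\bullet\mathfrak n^\vee$. The factors of $\wedge^\bullet\mathfrak n^\vee$ have $j\le2$ and $\kappa_1+3,\kappa_4\in[0,3]$. We check that \eqref{necessary} fails for four representations.
\begin{itemize}
\item For $\sigma_1$, every factor has $j\le4$.
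\item The restriction of $\sigma_4$ to the Levi is the sum of the $(-a_1)\otimes(\Sym^{p-3-a_1-a_4})^\vee\otimes(-a_4)$, with $a_1,a_4\ge0$. The second condition in \eqref{necessary} forces $a_1\ge p-5$ or $a_4\ge p-5$, and then $j\le4$.
\item Each of $I$ and $I'$ is the space of sections of a line bundle on $\mathbb P^3(\F_p)$. On this set $Q(\Z_p)$ has three orbits, represented by coordinate points. By Shapiro's lemma, the orbit with stabilizer $M_0N_0$ contributes the induction to $M_Q(\Z_p)$ of $\H^\bullet(N_0,\F_p)$, twisted by a character of the corresponding coordinate. Here $N_0$ is open in $N_Q(\Z_p)$, so the factors of $\H^\bullet(N_0,\F_p)$ as an $M_0$-module again occur in $\wedge^\bullet\mathfrak n^\vee$. For the two outer coordinates $M_0=M_Q(\Z_p)$, so $j\le2$. For the middle orbit the character is trivial on both factors $\GL_1$, so $\kappa_1+3,\kappa_4\in[0,3]$.
\end{itemize}
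Thus $\mathcal B^\bullet$ vanishes on $\sigma_1$, $\sigma_4$, $I$ and $I'$. From $I$ we get $\mathcal B^i(\sigma_3)\cong\mathcal B^{i+1}(\sigma_2)$, and from $I'$ we get $\mathcal B^i(\sigma_2)\cong\mathcal B^{i+1}(\sigma_3)$. These groups vanish for large $i$, so they all vanish.
\end{proof}

\subsection{The counterexample}
We need one local lemma, which is a standard computation with Kisin modules with descent data. Let $\tau$ be the Teichm\"uller lift of $\eb^{-2}$.

\begin{lemma}\label{local}
Let $\rho$ be a potentially crystalline representation of $G_{\Q_p}$ over $\overline\Q_p$, with Hodge--Tate weights in $[0,3]$ and inertial type $1^{\oplus3}\oplus\tau$. Assume that $\overline\rho^{\mathrm{ss}}$ is a sum of characters, one of which is unramified. Then $\rho$ contains an unramified line.
\end{lemma}
\begin{proof}
A lattice in $\rho$ has a covariant Kisin module $\mathfrak N$ over $\Q_p((-p)^{1/(p-1)})$. It has height at most $3$ and an action of $H=\Gal(\Q_p((-p)^{1/(p-1)})/\Q_p)$. Moreover, $(\mathfrak N/u)[1/p]$ is the crystalline Dieudonn\'e module of $\rho$ over this field \cite{Ki,CL}.

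A composition series of $\overline\rho$ induces a filtration of the reduction $\overline{\mathfrak N}$, with graded pieces of rank one and height at most $3$. Each piece has a basis on which $H$ acts by $\eb^{-a}$, with $a\in\{0,2\}$. Since $\varphi$ commutes with $H$, it acts on this basis by a unit times $u^{(p-1)k}$, with $0\le k\le3$. The corresponding Galois character has weight $a+k$, and $a+k\le5<p-1$. So the unramified constituent has $a=k=0$.

It follows that $\varphi$ has a unit eigenvalue on $D_{\mathrm{cris}}(\rho)=(\mathfrak N/u)^H[1/p]$. By weak admissibility, an eigenline has Hodge--Tate weight $0$. It is then a weakly admissible subobject, and it gives an unramified line in $\rho$.
\end{proof}

\begin{theorem}\label{main-GL4}
There is a maximal ideal $\m\subseteq\T$ above $\m_0$ such that $\H^\bullet_{\dR}(L)_\m\ne0$ and $\H^\bullet_{\et}(L)_\m=0$.
\end{theorem}
\begin{proof}
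By Proposition \ref{dR-class} it is enough to show that $\H^\bullet_{\et}(\sigma_2)_{\m_0}=0$. We use the theorem of Caraiani--Scholze \cite{CS2} in the form proved by Koshikawa \cite[Thm 1.3]{Kos}. It says that at a generic ideal, and at any level, the mod $p$ cohomology of $X$ vanishes in degrees $<4$. By Hochschild--Serre the same holds with coefficients in any representation of $G(\F_p)$. By duality, compactly supported cohomology vanishes in degrees $>4$. So by Proposition \ref{boundary} each $\H^\bullet_{\et}(\sigma_i)_{\m_0}$ is concentrated in degree $4$.

Let $\widetilde I$ be the lift of $I$ to characteristic $0$ defined by the Teichm\"uller character. Then $\H^4_{\et}(\widetilde I)_{\m_0}$ is free of rank $\sum_i\dim\H^4_{\et}(\sigma_i)_{\m_0}$, and it agrees with compactly supported cohomology. Suppose that it is non-zero. Then there is a discrete automorphic representation $\pi$ of $G$ which lifts $\m_0$, is unramified outside $S$, and is cohomological for trivial coefficients. Its component $\pi_v$ on $\GL_4(E_v)$ contains the type $\widetilde I^\vee[1/p]$. So $\pi_v$ is induced from a spherical representation of $\GL_3$ and a tamely ramified character.

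By \cite[Thm A.1]{Sh}, the base change of $\pi$ to $\GL_4$ over $E$ is an isobaric sum of conjugate self-dual discrete representations, compatible with $\pi$ at split and unramified primes. The summands are cuspidal, because $\m_0$ is generic. Using local-global compatibility as in \cite[Thm 2.3.3]{ACC}, we get a semisimple representation $r\cong r^*$ of $G_{E,S}$ lifting $\overline r$. At $v$ it is potentially crystalline, with Hodge--Tate weights $0,1,2,3$ and inertial type $1^{\oplus3}\oplus\tau$.

By Lemma \ref{local}, some irreducible summand $r'$ of $r$ contains a vector $z$ spanning an unramified line for $G_{E_v}$. Let $\mathcal T\subseteq r'$ be the $G_E$-stable lattice generated by $z$. Every simple quotient of its reduction $\overline{\mathcal T}$ is generated by the image of $z$. So it is unramified at $v$, and it must be $\chi^*$.

If $\dim r'>1$, then $\overline{\mathcal T}$ has a quotient which is a non-split extension of $\chi^*$ by another constituent of $\overline r$. The image of $z$ splits this extension over $G_{E_v}$. We obtain a non-zero class in $\H^1(G_{E,S},\psi)$ which is trivial at $v$, for some
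\[
\psi\in\{\eb^{-2}\phi,\ \eb^{-2}\phi\delta,\ \eb^{-4}\phi^2\}.
\]
These characters are primitive, so this contradicts Lemma \ref{selmer}.

Hence $r'$ is a character lifting $\chi^*$, and $r=r'\oplus r'^*\oplus r_2$, where $r_2$ lifts $\eta\oplus\eta\delta$. The reduction $\chi$ of $r'^*$ has weight $4$, which is not congruent to $0,1,2$ or $3$. So $r'^*$ is not crystalline at $v$, and it accounts for the summand $\tau$ of the inertial type. Therefore $r_2$ is crystalline at $v$, with distinct Hodge--Tate weights in $[0,3]$. By Fontaine--Laffaille theory its semisimplified reduction is not scalar on $I_v$. But $\eta\oplus\eta\delta$ is scalar on $I_v$. This contradiction proves the theorem.
\end{proof}

\end{document}
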